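\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

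\begin{document}
\pagestyle{plain}

\title{An elementary proof of the geometric characterizations of tame quivers
and tame canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 14L24, 16G60}
\keywords{Canonical algebras, log-concavity, moduli spaces, rational
invariants, semi-invariants, tame quivers}

\begin{abstract}
A theorem of Chindris describes the tameness of a connected quiver without
oriented cycles in three ways: its moduli spaces are projective spaces, the
dimensions of its weight spaces of semi-invariants are log-concave, and the
fields of rational invariants of its Schur roots are $k$ or $k(t)$. We prove
the whole theorem from King's construction of the moduli spaces and textbook
facts. In particular, we obtain the failure of log-concavity for every wild
quiver without the reciprocity theorem and without the theory of general
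representations. It comes down to the fact that not every quadratic form in
three variables factors. The companion theorem for canonical algebras follows
in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro-sec}

The base field $k$ is algebraically closed and has characteristic zero. A
finite-dimensional algebra is called \emph{tame} when finitely many
one-parameter families account for almost all of its indecomposable modules of
any given dimension. Algebras of finite representation type are included. By
the work of P.~Gabriel \cite{Ga}, L.~A.~Nazarova \cite{Naz}, and P.~Donovan
and M.~R.~Freislich \cite{DF}, the connected quivers with a tame path algebra
are the Dynkin and the Euclidean ones. The other connected quivers are called
\emph{wild}.

C.~Chindris showed that invariant theory detects this dividing line. Our
purpose is to give a simpler proof of his main theorem. The notation is
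explained in Section \ref{QIT-sec}.

\begin{theorem}[{\cite[Theorem 1.1]{Chi}}]\label{main-thm}
For a finite connected quiver $Q$ with no oriented cycles, these four
statements are equivalent:
\begin{enumerate}
\item $kQ$ is tame;
\item $\M(Q,\dd)^{ss}_{\theta}$ is a projective space whenever $\theta$ is an
integral weight and $\dd$ is a $\theta$-semi-stable dimension vector;
\item for all dimension vectors $\dd$, all integral weights $\theta$, and all
$N\geq 1$,
\[
\dim_k\SI(Q,\dd)_{(N+1)\theta}\cdot\dim_k\SI(Q,\dd)_{(N-1)\theta}
\leq\bigl(\dim_k\SI(Q,\dd)_{N\theta}\bigr)^2;
\]
\item $k(\rep(Q,\dd))^{\GL(\dd)}\simeq k$ or $k(t)$ whenever $\dd$ is a Schur
root.
\end{enumerate}
\end{theorem}

Parts of the theorem predate \cite{Chi}. The implication
$(1)\Longrightarrow(2)$ is due to M.~Domokos and H.~Lenzing \cite{DL}, its
converse to Domokos \cite{Dom}, and $(1)\Longrightarrow(4)$ to C.~M.~Ringel
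\cite{R1}. The proof of $(1)\Longrightarrow(2)\Longrightarrow(3)$ in
\cite{Chi} uses local quivers, together with the $\theta$-stable decomposition
and the polynomiality theorem of H.~Derksen and J.~Weyman \cite{DW3,DW2}.
Later work shortens this half. A.~Carroll and Chindris \cite{CC1,CC2}, and
Chindris and R.~Kinser \cite{CK}, identify moduli spaces by means of direct
sum maps and normality. C.~Sherman \cite{She} obtains polynomiality from
Kempf's descent lemma \cite[Theorem 2.3]{DN}. Sections \ref{tame-sec} and
\ref{hilbert-sec} use these ideas and prove directly the small part of them
that is needed. A dimension count in Lemma \ref{stable-lemma} takes the place
of the classification of the Schur roots of a Euclidean quiver.

Our main simplification concerns $(3)\Longrightarrow(1)$. The only proof for
all wild quivers that we know of is the one in \cite{Chi}, which follows
Chindris, Derksen and Weyman \cite[Section 3.4]{CDW}. It combines five
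results:
\begin{enumerate}
\item[(i)] a wild quiver has a Schur root on which the Tits form is negative;
\item[(ii)] a Schur root is stable for some weight \cite{S2};
\item[(iii)] this weight is $\langle\alpha,\cdot\rangle$ for a dimension
vector $\alpha$;
\item[(iv)] the multiples of a stable root with negative Tits form are stable
\cite{DW3};
\item[(v)] the reciprocity theorem, which is deduced in \cite{DW1} from the
theorem that determinants span all semi-invariants.
\end{enumerate}
We need none of them. Instead, we consider semi-invariants of $r$-tuples of
$n\times n$ matrices, with $r\geq3$. A count of monomials shows that those of
degree $n$ form a space of dimension $O(n^{r-1})$. The existence of an
irreducible quadratic form shows that in degree $2n$ the dimension grows at
least like $n^{2r-1}$. Since $2r-1>2(r-1)$, log-concavity fails. The example
is then carried over to any wild quiver by clearing one denominator.

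This argument has its own ancestors. For $r=3$ the two dimensions were
computed in \cite[Section 4.1]{CDW} with Littlewood--Richardson coefficients.
They were transported there to certain star quivers along exceptional pairs,
by the embedding theorem of \cite{DW3}. We take the example and the idea of
transporting it from that paper. Homogeneous fiber spaces like the one in
Lemma \ref{transfer-lemma} go back to A.~Schofield \cite{S1}, and they occur
birationally in \cite[Section 5]{Chi}. Semi-invariants of different quivers
are compared by localization in \cite[Section 2]{Dom} and by J.~Fei in
\cite[Section 8]{Fei}. What we add is the elementary estimate for all
$r\geq3$, and a direct construction that makes it apply to every wild quiver.

Chindris's characterization of the tame canonical algebras is a quick
consequence.

\begin{theorem}[{\cite[Theorem 1.3]{Chi}}]\label{canonical-thm}
A canonical algebra $\Lambda$ is tame if and only if
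$k(C)^{\GL(\dd)}\simeq k$ or $k(t)$ for every dimension vector $\dd$ and every
indecomposable irreducible component $C$ of $\rep(\Lambda,\dd)$.
\end{theorem}

In \cite{Chi} this rests on a general reduction theorem
\cite[Theorem 1.2]{Chi} involving $A_\infty$-algebras. We neither use nor
reprove that reduction theorem.

Section \ref{QIT-sec} fixes the notation and states the background results on
which the proof of Theorem \ref{main-thm} depends. That proof occupies Section
\ref{proof-sec}. Theorem \ref{canonical-thm} is proved in Section
\ref{canonical-sec}.

\section{Quiver invariant theory}\label{QIT-sec}

Let $Q$ be a finite connected quiver with no oriented cycles, with vertex set
$Q_0$ and arrows $a\colon ta\to ha$, $a\in Q_1$. For finite-dimensional
representations $V$ and $W$, the map
\begin{equation}\label{ringel-eq}
\partial\colon\bigoplus_{x\in Q_0}\Hom_k(V(x),W(x))\longrightarrow
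\bigoplus_{a\in Q_1}\Hom_k(V(ta),W(ha))
\end{equation}
given by $(\partial u)(a)=u(ha)V(a)-W(a)u(ta)$ has kernel $\Hom_Q(V,W)$ and
cokernel $\Ext^1_Q(V,W)$. The difference of the dimensions of these two spaces
is therefore $\langle\ddim V,\ddim W\rangle$, where
\[
\langle\dd,\ee\rangle=\sum_{x\in Q_0}\dd(x)\ee(x)-\sum_{a\in Q_1}\dd(ta)\ee(ha).
\]
We write $q(\dd)=\langle\dd,\dd\rangle$ for the Tits form, and
$(\dd,\ee)=\langle\dd,\ee\rangle+\langle\ee,\dd\rangle$. If $\End_Q(V)=k$,
then $V$ is a \emph{Schur representation} and $\ddim V$ is a \emph{Schur
root}. If also $\Ext^1_Q(V,V)=0$, then $V$ is \emph{exceptional}.

We use the following standard facts (see \cite{ASS,R2}). The Tits form of a
Dynkin quiver is positive definite. That of a Euclidean quiver is positive
semi-definite, and its integral zeros are the multiples of a vector $\delta$
with positive entries. The indecomposable preprojective representations of a
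Euclidean quiver are exceptional and have infinitely many different dimension
vectors. A tree that is not Dynkin contains a Euclidean subtree.

\subsection{Semi-invariants and moduli spaces}
The group $G=\GL(\dd)=\prod_x\GL_{\dd(x)}$ acts by change of basis on
$X=\rep(Q,\dd)=\prod_a\Mat_{\dd(ha)\times\dd(ta)}(k)$. The stabilizer of $V$
is its automorphism group, and $\dim G-\dim X=q(\dd)$. Hence
\begin{equation}\label{codim-eq}
\dim X-\dim GV=\dim_k\End_Q(V)-q(\dd).
\end{equation}

An integral weight $\theta\in\ZZ^{Q_0}$ gives a linear form
$\theta(\ee)=\sum_x\theta(x)\ee(x)$ and a character
$\chi_\theta(g)=\prod_x\det g(x)^{\theta(x)}$. A function $f$ on a
$G$-invariant subset of $X$ \emph{has weight $\theta$} if
$f(gV)=\chi_\theta(g)^{-1}f(V)$. The polynomials of weight $\theta$ form the
space $\SI(Q,\dd)_\theta$. As $Q$ has no oriented cycles, $\SI(Q,\dd)_0=k$.

A representation $V$ is \emph{$\theta$-semi-stable} if $\theta(\ddim V)=0$ and
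$\theta(\ddim V')\leq0$ for all subrepresentations $V'$. These representations
form an abelian category. Its simple objects are called
\emph{$\theta$-stable}, and its semisimple objects
\emph{$\theta$-polystable}. So stable representations are Schur, and there are
no non-zero maps between non-isomorphic ones. The dimension vectors of
(semi-)stable representations are also called (semi-)stable.

\begin{theorem}[A.~King \cite{K}]\label{king-thm}
Let $A=\bigoplus_{N\geq0}\SI(Q,\dd)_{N\theta}$, a finitely generated graded
algebra. A point of $X$ is $\theta$-semi-stable if and only if some
homogeneous element of $A$ of positive degree is non-zero at it. If the set
$X^{ss}$ of such points is non-empty, then
\[
\pi\colon X^{ss}\longrightarrow\M(Q,\dd)^{ss}_\theta:=\Proj A
\]
is a good quotient by $G$, and its target is a normal irreducible projective
variety. Each fiber contains exactly one orbit closed in $X^{ss}$, and these
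are the polystable orbits. The stable points form an open set, and the fiber
through a stable point is its orbit.
\end{theorem}

When $\theta$ is fixed, we abbreviate $\M(Q,\dd)^{ss}_\theta$ to $\M(\dd)$.
The fibers of $\pi$ are unions of orbits, and a general orbit has the largest
dimension. So \eqref{codim-eq} gives, for every $V\in X$,
\begin{equation}\label{dimM-eq}
\dim\M(\dd)\leq\dim_k\End_Q(V)-q(\dd),
\quad\text{with equality if $V$ is stable.}
\end{equation}

\subsection{Three classical theorems}
We use these theorems in the following forms.

\emph{L\"uroth's theorem} (see \cite{Ig}). A field between $k$ and
$k(t_1,\dots,t_s)$ whose transcendence degree over $k$ is at most one is
isomorphic to $k$ or $k(t)$.

\emph{Zariski's main theorem}, in characteristic zero. A dominant morphism of
irreducible varieties is an open immersion if it has finite fibers, is
injective on a dense open set, and has a normal target.

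\emph{Rosenlicht's theorem} \cite{Ros}. The transcendence degree of $k(X)^G$
is the smallest codimension of an orbit. By \eqref{codim-eq}, this gives
\begin{equation}\label{trdeg-eq}
\trdeg_k k(\rep(Q,\dd))^{\GL(\dd)}=1-q(\dd)
\quad\text{for every Schur root $\dd$.}
\end{equation}

\section{Proof of Theorem \ref{main-thm}}\label{proof-sec}

\subsection{Moduli spaces of tame quivers}\label{tame-sec}
Fix $\theta$, and let $\dd_1,\dots,\dd_l$ be semi-stable dimension vectors.
By the universal property of good quotients, taking direct sums induces a
morphism
\begin{equation}\label{sum-eq}
\M(\dd_1)\times\dots\times\M(\dd_l)\longrightarrow\M(\dd_1+\dots+\dd_l).
\end{equation}
Its fibers are finite, because a polystable representation has only finitely
many direct summands up to isomorphism.

\begin{lemma}\label{stable-lemma}
Let $Q$ be tame. There is at most one $\theta$-stable dimension vector $\ee$
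with $q(\ee)=0$, and it satisfies $\M(\ee)\simeq\PP^1$. The moduli space of
any other $\theta$-stable dimension vector is a point.
\end{lemma}

\begin{proof}
For stable $\ee$ we have $\dim\M(\ee)=1-q(\ee)$ and $q(\ee)\geq0$. So
$\M(\ee)$ is a point unless $q(\ee)=0$. In that case it is a normal projective
curve whose function field lies in $k(\rep(Q,\ee))$, and L\"uroth's theorem
shows that it is $\PP^1$.

Let $\ee$ and $\ee'$ be stable with $q(\ee)=q(\ee')=0$. Both are multiples of
$\delta$, so $a\ee=b\ee'=:\cc$ for some positive integers $a,b$. The morphism
$\M(\ee)^a\to\M(\cc)$ shows that $a\leq\dim\M(\cc)$. Since $\M(\ee')$ is a
curve, there are $b$ pairwise non-isomorphic stable representations of
dimension vector $\ee'$. Applying \eqref{dimM-eq} to their direct sum gives
$\dim\M(\cc)\leq b$. Thus $a\leq b$. By symmetry $a=b$, and so $\ee=\ee'$.
\end{proof}

\begin{proposition}\label{tame-prop}
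If $Q$ is tame and $\dd$ is $\theta$-semi-stable, then $\M(\dd)$ is a
projective space.
\end{proposition}

\begin{proof}
There are finitely many ways to write $\dd$ as a sum of stable dimension
vectors. The images of the corresponding morphisms \eqref{sum-eq} are closed
and cover the irreducible variety $\M(\dd)$, so one of these morphisms is
onto. By Lemma \ref{stable-lemma}, either $\M(\dd)$ is a point or this
morphism has the form
\[
(\PP^1)^m=\M(\ee)^m\longrightarrow\M(\dd),\qquad
(V_1,\dots,V_m)\longmapsto V_1\oplus\dots\oplus V_m\oplus W,
\]
with $W$ a fixed polystable representation. It is symmetric in the $V_i$, so
it induces a surjection $\PP^m=(\PP^1)^m/S_m\to\M(\dd)$ with finite fibers. By
the Krull--Schmidt theorem, this surjection is injective on the dense open set
where all $V_i$ are stable. It is therefore an isomorphism, by Zariski's main
theorem.
\end{proof}

\subsection{Dimensions of weight spaces}\label{hilbert-sec}
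The first step of the next proof is Kempf's descent argument; compare
\cite{DN,She}.

\begin{proposition}\label{hilbert-prop}
If $\M(Q,\dd)^{ss}_\theta\simeq\PP^m$, then there is an integer $c\geq0$ with
\[
\dim_k\SI(Q,\dd)_{N\theta}=\binom{cN+m}{m}\quad\text{for all }N\geq0.
\]
\end{proposition}

\begin{proof}
Keep the notation of Theorem \ref{king-thm}. Let $L_N$ be the $N$-th twisting
sheaf of $\Proj A$. Its sections over an open set $U$ are the regular
functions of weight $N\theta$ on $\pi^{-1}(U)$.

We first show that $L_1$ is a line bundle and that $L_N=L_1^{\otimes N}$. Let
$V=\bigoplus V_i^{m_i}\in X$, with the $V_i$ stable and pairwise
non-isomorphic. Choose $l\geq1$ and $f\in A_l$ with $f(V)\neq0$. The orbit
$GV$ is closed in the affine variety $X_f=\{f\neq0\}$. The character
$\chi_\theta$ is trivial on the stabilizer $\prod\GL_{m_i}$ of $V$, because
$\theta(\ddim V_i)=0$ for all $i$. So $gV\mapsto\chi_\theta(g)^{-1}$ is a
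regular function on $GV$. As $G$ is linearly reductive, it extends to a
regular function $u$ of weight $\theta$ on $X_f$. The invariant $u^l/f$ has no
zeros on some neighborhood $U$ of $\pi(V)$. Then $u$ is invertible on
$\pi^{-1}(U)$, and $u^N$ freely generates $L_N$ over $U$ for every $N$. This
proves the claim.

Next, let $s$ be a global section of $L_N$, with $N\geq1$. For all
sufficiently divisible $j$ we have $H^0(L_{Nj})=A_{Nj}$; this is
\cite[Exercise II.5.9]{Har}, applied to a Veronese subalgebra generated in
degree one. Thus a power of the rational function $s$ on $X$ is a polynomial,
and so $s$ is a polynomial. Hence $H^0(L_N)=A_N$.

Finally, $L_1\simeq\mathcal O_{\PP^m}(c)$ for some integer $c$. We may take
$c\geq0$, since a positive power of $L_1$ has a non-zero section. The formula
follows.
\end{proof}

\subsection{Semi-invariants of tuples of matrices}\label{matrices-sec}
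Let $H=\GL_n\times\GL_n$ act on $Y=\Mat_{n\times n}(k)^r$ by
$h\cdot B=(h_1B_ih_2^{-1})_{1\leq i\leq r}$, where $h=(h_1,h_2)$. Put
\[
R_N=\{\varphi\in k[Y]\mid
\varphi(h\cdot B)=(\det h_1/\det h_2)^N\varphi(B)\text{ for all }h,B\}.
\]
The elements of $R_N$ are homogeneous of degree $nN$, so $R_N$ is
finite-dimensional.

\begin{lemma}\label{count-lemma}
If $r\geq3$, then
\[
\dim_kR_1\leq\binom{n+r-1}{r-1}\qquad\text{and}\qquad
\dim_kR_2\geq\binom{n+2r-1}{2r-1}.
\]
In particular, $\dim_kR_2>(\dim_kR_1)^2$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\varphi\in R_1$. Taking $h_1,h_2$ diagonal shows that each monomial of
$\varphi$ uses each row index once and each column index once. So it has the
form $\prod_{j=1}^n(B_{i_j})_{j,w(j)}$ with $w\in S_n$. Pairs of permutation
matrices preserve $\varphi$ up to sign, and they act transitively on the
monomials of this form with a given multiset $\{i_1,\dots,i_n\}$. Hence
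$\varphi$ is determined by one coefficient for each multiset. This is the
first bound.

For $T=(T_1,\dots,T_r)\in\Mat_{2\times2}(k)^r$, set
\[
\varphi_T(B)=\det\Bigl(\sum_iT_i\otimes B_i\Bigr),\qquad
\psi_T(b)=\det\Bigl(\sum_ib_iT_i\Bigr)\quad(b\in k^r).
\]
Then $\varphi_T\in R_2$, and $\psi_T$ is a quadratic form. The closure of the
set of all $\psi_T$ is irreducible. It contains the products of two linear
forms, which make up a closed cone of dimension $2r-1$. It also contains
$b_1b_2-b_3^2$, which is not such a product. So its dimension is at least
$2r$. In other words, some $2r$ coefficients of $\psi_T$ are algebraically
independent as functions of $T$.

The $\binom{n+2r-1}{2r-1}$ monomials of degree $n$ in these coefficients are
linearly independent functions of $T$. Each of them is a coefficient of the
polynomial $\varphi_T$. Indeed, when all $B_i$ are diagonal,
\[
\varphi_T(B)=\prod_{j=1}^n\psi_T\bigl((B_1)_{jj},\dots,(B_r)_{jj}\bigr),
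\]
and the $n$ factors involve disjoint sets of variables. We have thus found
$\binom{n+2r-1}{2r-1}$ coefficients that are linearly independent as linear
forms on $R_2$. This is the second bound.

The two bounds are polynomials in $n$ of degrees $r-1$ and $2r-1$, which gives
the last assertion.
\end{proof}

\begin{remark}
For $r=3$ the bounds are $\binom{n+2}{2}$ and $\binom{n+5}{5}$. These are the
exact values found in \cite[Section 4.1]{CDW}.
\end{remark}

\subsection{Wild quivers}\label{wild-sec}
By an \emph{$r$-pair} we mean a pair $(E,F)$ of exceptional representations of
$Q$ such that
\[
\Hom_Q(E,F)=\Hom_Q(F,E)=\Ext^1_Q(F,E)=0,\qquad\dim_k\Ext^1_Q(E,F)=r.
\]
The vectors $\ee=\ddim E$ and $\ff=\ddim F$ then satisfy
\begin{equation}\label{pair-eq}
q(\ee)=q(\ff)=1,\qquad\langle\ff,\ee\rangle=0,\qquad(\ee,\ff)=-r,\qquad
q(\ee+\ff)=2-r.
\end{equation}

\begin{lemma}\label{pair-lemma}
A wild quiver $Q$ has an $r$-pair for some $r\geq3$.
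\end{lemma}

\begin{proof}
If two vertices are joined by three or more arrows, these all point the same
way. We then take for $E$ and $F$ the simple representations at their tail and
at their head.

Otherwise, $Q$ has a full Euclidean subquiver $Q'$. Take a double arrow if
there is one, failing that a shortest cycle of the underlying graph, and
failing that a Euclidean subtree. Since $Q\neq Q'$ and $Q$ is connected, some
vertex $x$ outside $Q'$ is adjacent to $Q'$. Let $F$ be the indecomposable
projective representation of $Q$ at $x$, which is exceptional. Let $E$ be an
exceptional representation of $Q'$, extended by zero, that is not projective
over $kQ$. Then $\Hom_Q(F,E)=E(x)=0$ and $\Ext^1_Q(F,E)=0$. Also
$\Hom_Q(E,F)=0$: as $kQ$ is hereditary, the image of a map $E\to F$ is
projective and splits off from $E$. So $(E,F)$ is an $r$-pair with
$r=-(\ee,\ff)$.

It remains to make $r$ large. Let $\delta$ be the null vector of $Q'$,
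extended by zero. Its symmetric pairing with the unit vector at a vertex $y$
is zero for $y\in Q'_0$, non-positive for all other $y$, and negative for
$y=x$. Since $\ff(x)=1$, we get $(\delta,\ff)<0$. There are infinitely many
choices for $\ee$. They lie in finitely many classes modulo $\ZZ\delta$,
because $q(\ee)=1$ and $q$ is positive definite on $\ZZ^{Q'_0}/\ZZ\delta$. So
we can take $\ee=\ee_0+m\delta$ with $\ee_0$ fixed and $m$ arbitrarily large.
Then $r=-(\ee_0,\ff)-m(\delta,\ff)$ is arbitrarily large as well.
\end{proof}

\begin{lemma}\label{transfer-lemma}
Let $(E,F)$ be an $r$-pair with $r\geq1$. Then $\ee+\ff$ is a Schur root.
Moreover, for $n\geq1$ and $\dd=n(\ee+\ff)$, there is an integral weight
$\tau$ with
\[
\dim_k\SI(Q,\dd)_\tau\leq\dim_kR_1\qquad\text{and}\qquad
\dim_k\SI(Q,\dd)_{2\tau}\geq\dim_kR_2.
\]
\end{lemma}

\begin{proof}
Let $\partial$ be the map \eqref{ringel-eq} for $(V,W)=(E,F)$. It is
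injective. Choose $\zeta_1,\dots,\zeta_r$ in its target that give a basis of
its cokernel. For $B\in Y$, define $V_B\in X=\rep(Q,\dd)$ on the spaces
$(F(x)\otimes k^n)\oplus(E(x)\otimes k^n)$ by
\[
V_B(a)=\begin{pmatrix}
F(a)\otimes1&\sum_i\zeta_i(a)\otimes B_i\\
0&E(a)\otimes1
\end{pmatrix}.
\]
Embed $H$ in $G=\GL(\dd)$ by
$h\mapsto\operatorname{diag}(1\otimes h_1,1\otimes h_2)$, so that
$hV_B=V_{h\cdot B}$.

\smallskip
\emph{Step 1: every isomorphism $g\colon V_B\to V_{B'}$ lies in $H$.}
Since $\Hom_Q(F,E)=0$ and $E,F$ are Schur, we have
$g=\left(\begin{smallmatrix}1\otimes h_1&u\\0&1\otimes h_2
\end{smallmatrix}\right)$ for some $h\in H$. The upper right blocks of the
equations $g(ha)V_B(a)=V_{B'}(a)g(ta)$ say that
\[
(\partial\otimes1)(u)=\sum_i\zeta_i\otimes(B_i'h_2-h_1B_i).
\]
The $\zeta_i$ are independent modulo the image of $\partial$, so both sides
vanish. Thus $B'=h\cdot B$ and $u=0$.

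For $n=1$ and $B\neq0$, this shows that the automorphisms of $V_B$ are the
non-zero scalars. They are dense in $\End_Q(V_B)$, so $\ee+\ff$ is a Schur
root.

\smallskip
\emph{Step 2: the points $gV_B$ form a principal open subset of $X$.}
The reductive group $H$ acts freely on $G\times Y$ by
$h\cdot(g,B)=(gh^{-1},h\cdot B)$. So the orbit space $Z$ is an irreducible
affine variety, with $k[Z]=k[G\times Y]^H$. By \eqref{pair-eq},
\[
\dim Z=\dim G+(r-2)n^2=\dim G-q(\dd)=\dim X.
\]
By Step 1, $(g,B)\mapsto gV_B$ induces an injective morphism $Z\to X$.
Zariski's main theorem identifies $Z$ with a $G$-invariant affine open subset
of $X$.

Let $p\in k[X]$ be a reduced equation of the union of the codimension one
components of $X\setminus Z$, with $p=1$ if there are none. Then
$X_p\setminus Z$ has codimension at least two, so $k[Z]=k[X_p]$. Both
varieties are affine, and therefore $Z=X_p$. The zero set of $p$ is
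$G$-invariant, so $p$ has some weight $\sigma$. The polynomial
$B\mapsto p(V_B)$ has no zeros on the vector space $Y$ and is thus constant.
We scale $p$ so that $p(V_B)=1$ for all $B$. It follows that $\chi_\sigma$ is
trivial on $H$.

\smallskip
\emph{Step 3: clearing the denominator.}
Put $\theta=\langle\cdot,\ee\rangle-\langle\ff,\cdot\rangle$. By
\eqref{pair-eq}, $\theta(\ee)=1$ and $\theta(\ff)=-1$, so
$\chi_\theta(h)^{-1}=\det h_1/\det h_2$ for $h\in H$. Hence each
$\varphi\in R_2$ defines a regular function of weight $2\theta$ on $Z=X_p$ by
\[
\widetilde\varphi(gV_B)=\chi_\theta(g)^{-2}\varphi(B).
\]
As $R_2$ is finite-dimensional, there is an $s\geq0$ such that
$p^{2s}\widetilde\varphi\in k[X]$ for all $\varphi\in R_2$. Let
$\tau=\theta+s\sigma$. Since $\chi_\tau=\chi_\theta$ on $H$, evaluation at the
points $V_B$ gives linear maps $\SI(Q,\dd)_{N\tau}\to R_N$. They are injective
because $Z$ is dense in $X$. The one for $N=2$ is surjective, as it sends
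$p^{2s}\widetilde\varphi$ to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The implication $(1)\Longrightarrow(2)$ is Proposition \ref{tame-prop}.

$(2)\Longrightarrow(3)$. If $\dd$ is not $\theta$-semi-stable, the dimensions
in question are $1,0,0,\dots$, and the inequalities hold. Otherwise they are
$\prod_{i=1}^m(cN+i)/i$ by Proposition \ref{hilbert-prop}. Each factor is a
positive arithmetic progression in $N$, so it is log-concave. Hence the
product is log-concave too.

$(1)\Longrightarrow(4)$. As $q\geq0$, the field has transcendence degree at
most one by \eqref{trdeg-eq}. It lies in the purely transcendental extension
$k(\rep(Q,\dd))$, so L\"uroth's theorem applies.

$(3)\Longrightarrow(1)$ and $(4)\Longrightarrow(1)$. Let $Q$ be wild, and take
an $r$-pair with $r\geq3$ from Lemma \ref{pair-lemma}. For large $n$, Lemmas
\ref{count-lemma} and \ref{transfer-lemma} give $\dd$ and $\tau$ with
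\[
\dim_k\SI(Q,\dd)_{2\tau}\geq\dim_kR_2>(\dim_kR_1)^2
\geq\bigl(\dim_k\SI(Q,\dd)_\tau\bigr)^2.
\]
Since $\SI(Q,\dd)_0=k$, condition (3) fails at $N=1$. Also, $\ee+\ff$ is a
Schur root, and by \eqref{trdeg-eq} and \eqref{pair-eq} its field of rational
invariants has transcendence degree $r-1\geq2$. So (4) fails as well.
\end{proof}

\section{Canonical algebras}\label{canonical-sec}

The quiver of a canonical algebra $\Lambda$ consists of $n\geq3$ paths
$p_1,\dots,p_n$ of length at least two, which run from a vertex $\infty$ to a
vertex $0$ and are otherwise disjoint. The relations are
$p_i=p_1+\lambda_ip_2$ for $3\leq i\leq n$, where the $\lambda_i$ are distinct
non-zero scalars. Let $\Delta'$ be the star-shaped quiver that remains when
$\infty$ is deleted. We need one fact from Ringel's classification \cite{R2},
also recalled in \cite[Section 6]{Chi}: \emph{if $\Delta'$ is Dynkin or
Euclidean, then $\Lambda$ is tame.} It is tame concealed in the first case and
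tubular in the second.

We write $\rep(\Lambda,\dd)$ for the variety of representations of dimension
vector $\dd$ that satisfy the relations. An irreducible component of it is
\emph{indecomposable} if it has a dense open subset of indecomposable
representations. The first half of the following proof works for any tame
bound quiver algebra. Its description of $C$ by a one-parameter family is the
one used by Carroll and Chindris \cite{CC1}, who deduce rationality for
components that contain a Schur representation.

\begin{proof}[Proof of Theorem \ref{canonical-thm}]
Let $\Lambda$ be tame, let $C\subseteq\rep(\Lambda,\dd)$ be an indecomposable
irreducible component, and put $G=\GL(\dd)$. Tameness provides finitely many
morphisms $\gamma\colon\mathbb A^1\to\rep(\Lambda,\dd)$, possibly constant,
such that the sets $G\gamma(\mathbb A^1)$ contain all the indecomposable
points. The closures of these sets are irreducible and cover $C$. As $C$ is a
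component, $C=\overline{G\gamma(\mathbb A^1)}$ for one such $\gamma$. The
domain of an invariant rational function on $C$ is a non-empty $G$-invariant
open set, so it meets $\gamma(\mathbb A^1)$. Pulling back along $\gamma$
therefore embeds the field $k(C)^G$ in $k(t)$. By L\"uroth's theorem,
$k(C)^G\simeq k$ or $k(t)$.

Conversely, assume the condition on rational invariants. Let $\dd$ be a Schur
root of $\Delta'$, extended by $\dd(\infty)=0$. All relations start at
$\infty$, so $\rep(\Lambda,\dd)=\rep(\Delta',\dd)$. This variety is
irreducible, and its Schur points form a dense open subset. It is thus an
indecomposable irreducible component. Hence $\Delta'$ satisfies condition (4)
of Theorem \ref{main-thm}. So $\Delta'$ is Dynkin or Euclidean, and $\Lambda$
is tame.
\end{proof}

\end{document}
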